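\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\begin{document}

\title{Ringing for doubly exponential times: large-amplitude modes of coupled wave oscillators in a deep lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster of occupied wells in a periodic potential is expected to oscillate like a network of pendula, although it can radiate into the surrounding lattice. We prove this for the two-dimensional repulsive nonlinear Schr\"odinger equation in a square lattice of large depth $V_0$. The cluster may have any finite connected shape, the phase oscillations any size, and the chemical potential any value in the first gap except its midpoint. For suitably prepared initial data the description holds for times $\exp\exp[(1-\eta)\sqrt{V_0}]$, for every $\eta>0$. We also show that an $M$-site state is spectrally stable with $M-1$ low-frequency internal modes, and we give explicit amplitude ranges in which individual modes ring for doubly exponential times. For the first three-site mode the threshold is exactly $\pi/2$.
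\end{abstract}

\pacs{03.75.Lm, 03.75.Kk, 05.45.Yv}
\maketitle

The pendulum has long served as the mechanical model of the Josephson effect, in superconductors and in condensates held in a double well \cite{Smerzi}. Alexander, Yan and Kevrekidis \cite{AYK} carried this picture over to truncated Bloch waves \cite{AOK}, which occupy $M$ wells of an infinite lattice. From a formal discrete model they obtained $M-1$ normal modes, and in simulations they saw some of these ring at large amplitude. The nonlinear analysis was left open. Its main difficulty is that the energy is indefinite: the empty wells carry continuous spectrum both below and above the chemical potential. Resonance with such a continuum can destroy even a spectrally stable state \cite{KPS}.

Rigorous work has covered neighbouring regimes. The small eigenvalues of multi-site states are known for the discrete equation \cite{PKF}, and the discrete equation has been derived from the continuum one for weak nonlinearity and bounded intervals of the tunnelling time \cite{PS}. The closest result is due to Bambusi and Sacchetti \cite{BS}. They construct an almost invariant manifold for a one-dimensional confining potential with finitely many wells. Its lifetime is exponential in the inverse of a parameter that contains the nonlinearity, which must be small compared with the level spacing. General slow-manifold theory \cite{MacKay,KW} gives exponentially accurate manifolds, but the stability theorem of \cite{KW} needs a positive normal energy and covers times of order (slow frequency)$^{-2}$. Here we treat the infinite lattice, with nonlinearity comparable to the band gap and indefinite energy, for times exponential in the inverse Josephson frequency.

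The model is that of \cite{AYK},
\begin{equation}
i\Psi_t+\Delta\Psi-V_0(\sin^2x+\sin^2y)\Psi-|\Psi|^2\Psi=0 .
\end{equation}
Put $h=V_0^{-1/2}$ and $\Psi({\bf r},t)=h^{-1/2}e^{-i\mu t/h}\psi({\bf r}/\sqrt h,t/h)$. In the new variables,
\begin{equation}
\dot\psi=F(\psi):=-i(L+|\psi|^2)\psi,\qquad L=-\Delta+W-\mu, \label{nls}
\end{equation}
where $W=w(x_1)+w(x_2)$ and $w(s)=h^{-1}\sin^2(\sqrt h s)$. The wells lie at $\ell m$, with $m\in\mathbb Z^2$ and $\ell=\pi/\sqrt h$. The first two bands shrink to $2$ and $4$ as $h\to0$, and we fix
\[
2<\mu<4,\qquad \mu\ne3 .
\]
Equation (\ref{nls}) is Hamiltonian, with $E=(L\psi,\psi)+\frac12\int|\psi|^4$ and $\Omega(f,g)=2\,{\rm Re}\int if\bar g$. Unmarked norms are $L^2$ norms, $C$ is independent of $h$, and $A\lesssim B$ means $A\le e^{o(1/h)}B$. In particular $\lesssim$ ignores powers of $h$.

Let $G\subset\mathbb Z^2$ be a finite connected set of $M\ge2$ sites. Its effective oscillators are the pendulum network
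\begin{equation}
\cE_0(\theta,I)=\tfrac12\sum_{j\in G}I_j^2+\sum_{\text{edges }ij}[1-\cos(\theta_i-\theta_j)], \label{pend}
\end{equation}
which has $M-1$ degrees of freedom once the common phase is removed. Our main result uses one-well profiles $u_j,v_j$ and a constant $\gamma>0$, which are constructed below.

\medskip\noindent{\bf Theorem.} {\it Fix $G$, $\mu$, $R>0$ and $0<\rho<1/10$. For small $h$ there are a frequency $\eps=e^{-(1+o(1))/h}$ and an analytic, gauge-equivariant family of $H^2$ functions
\[
\Phi(p)=\sum_{j\in G}e^{-i\theta_j}\Big(u_j+\frac{\eps}{\gamma}I_jv_j\Big)+O(\eps^{2-2\rho}),\qquad p=(\theta,I),\quad |I|<R+3M+1,
\]
with the following properties.

(i) Restricting $E$ and $\Omega$ to the family gives a Hamiltonian system $dp/d\tau=X(p)$ in the slow time $\tau=\eps t$. Its normalized Hamiltonian $\cE$ and its vector field converge, with all derivatives, to those of (\ref{pend}) as $h\to0$.

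(ii) Suppose that $\exp(-\eps^{-1+5\rho})\le a\le\eps^{1/2}$ and $\|\psi(0)-\Phi(p_0)\|_{H^2}\le\eps a$, where $|I_0|\le R$. Then there is a path $p(\tau)$, with $|p(0)-p_0|\le Ca$, such that for $|\tau|\le a^{-1/3}$
\begin{equation}
\|\psi-\Phi(p)\|_{H^2}\le\eps a^{1/2},\qquad |dp/d\tau-X(p)|\le a,\qquad |\cE(p)-\cE(p_0)|\le a^{1/2}. \label{main}
\end{equation}}

Thus the cluster stays localized and keeps its oscillation energy, whether the pendula librate, rotate or move chaotically. The smallest $a$ gives the time quoted in the abstract, since $\rho$ is arbitrary. The uncorrected phase imprint $\sum e^{-i\theta_j}u_j$ qualifies with $a=\eps^{1/2}$, which already covers exponentially many periods. Large amplitude refers here to the phases; the populations oscillate by $O(\eps)$.

We begin the proof with a single well, using the filled-well construction of semiclassical tunnelling theory \cite{HS}. Let
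\[
d(x)=\int_0^{|x_1|}\sqrt w+\int_0^{|x_2|}\sqrt w ,
\]
and let a subscript $m$ denote translation to well $m$. Then $|\nabla d|^2=W$, $|\Delta d|\le2$, $d\ge|x|/C-C$ and $d_i+d_j\ge2|i-j|_1/h$. Put $b=10$ on $\bigcup_{m\ne0}\{d_m\le\rho/h\}$ and $b=0$ elsewhere. The energy with $L$ replaced by $L+b$ has a positive minimizer $u$,
\[
(L+b+u^2)u=0,\qquad u^2\le\mu .
\]
It is unique by the usual convexity argument \cite{BO}, so it has the symmetries of the square.

For fixed $\kappa<1$ and small $h$, we have $(L+b)e^{-\kappa d}\ge e^{-\kappa d}$ outside a fixed ball. Comparison gives $u\le C_\kappa e^{-\kappa d}$. This bound and elliptic regularity make the family $u$ compact, and its energy stays below a negative constant. Hence $u$ converges in $L^2\cap L^\infty$ to the positive radial solution $u_\infty$ of $L_-u_\infty=0$, where
\[
L_0=-\Delta+|x|^2-\mu,\qquad L_\pm=L_0+(2\pm1)u_\infty^2 .
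\]
Here $L_-\ge0$ has a simple kernel and $L_+>0$. The same compactness, applied to the lowest eigenfunction, gives $L+b+3u^2\ge1/C$. Define $v$ and $\gamma$ by
\[
(L+b+3u^2)v=\gamma u,\qquad 2(u,v)=1 .
\]
Then $\gamma$ has a positive limit, $|v|\le C_\kappa e^{-\kappa d}$, and $v$ has a limit $v_\infty$. Consequently
\begin{equation}
\|bu\|+\|bv\|\lesssim e^{-(2-\rho)/h},\qquad \|(u_i+|v_i|)(u_j+|v_j|)\|_{L^1\cap L^\infty}\lesssim e^{-2|i-j|_1/h}\quad(i\neq j). \label{overlap}
\end{equation}

The coupling between two wells is $J_{ij}=\int(b_i-u_j^2)u_iu_j$. Let $J$ be its value for nearest neighbours. To bound $J$ from below, consider $-\Delta+w(x_1)+11$ on the half-strip $x_1\ge0$, $|x_2|\le1$. For this operator $u$ is a supersolution. Since $|w'|\le2\sqrt w$, the function
\[
\cos(\pi x_2/2)\exp\Big(-\int_0^{x_1}\sqrt{w+15}\Big)
\]
is a subsolution. Therefore $u\gtrsim e^{-2/h}$ on a fixed ball around the next well $j$. On $\{d_j\le\rho/h\}$ the integrand of $J$ is at least $6uu_j$. Off this set, $\int uu_j^3\lesssim e^{-(2+2\rho)/h}$. Together with (\ref{overlap}), this gives
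\[
J=e^{-(2+o(1))/h}>0,\qquad\text{and we set}\quad \eps=\sqrt{2\gamma J}.
\]

Write $\nu=\eps I/\gamma$, $U=\sum e^{-i\theta_j}u_j$ and $\Phi_0=U+\sum e^{-i\theta_j}\nu_jv_j$. The terms of $E(U)$ with one overlap factor sum to $-2\sum_{i<j}J_{ij}\cos(\theta_i-\theta_j)$. Terms with two overlap factors, and the $J_{ij}$ of non-neighbours, are $\lesssim\eps^4$. Since $\|F(U)\|\lesssim\eps^{2-\rho}$, Taylor expansion about $U$ gives
\begin{equation}
E(\Phi_0+g)={\rm const}+\frac{\eps^2}{\gamma}\big[\cE_0+O(\eps^{1-3\rho})\big]\qquad\text{if }\|g\|_{H^2}\le\eps^{2-2\rho}. \label{energy}
\end{equation}

We turn now to the linearized problem. Regard $\psi$ as the pair $(\psi,\bar\psi)$, extend $F$ polynomially to all pairs $(f_1,f_2)$, and call a pair physical if $f_2=\bar f_1$. With $\sigma_3={\rm diag}(1,-1)$, the operator $\cH(\theta)=iDF(U)$ is $\sigma_3L$ plus a uniformly bounded potential. It is self-adjoint for the Krein form $\langle f,g\rangle=(\sigma_3f,g)$. Let
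\[
T(\theta)(\dot\theta,\dot\nu)=\sum_je^{-i\theta_j}(-i\dot\theta_ju_j+\dot\nu_jv_j),
\]
extended complex-linearly to pairs.

Put $c=\frac13\min\{\mu-2,\,4-\mu,\,|2\mu-6|\}$, and cut the spectral plane along the vertical lines through $\pm c$ and $\pm(\mu-2\pm c)$. Let $P^0$ be the spectral projection for the central strip. Let $P^+$ be the projection for ${\rm Re}\,\zeta>c$, with the strip around $\mu-2$ removed and the strip around $2-\mu$ added. Put $P^-=1-P^0-P^+$ and $S=P^+-P^-$. The exchange of the two strips accounts for the negative energy of the first band.

\medskip\noindent{\bf Lemma 1.} {\it For small $h$, real $\theta$ and any bounded $B$ with $\|B\|\le1/C$, these projections exist for $\cH(\theta)+B$. They are analytic in $B$, and uniformly bounded and Lipschitz. The map $P^0T:\mathbb C^{2M}\to{\rm Ran}\,P^0$ and the restriction of $\cH+B$ to $\ker P^0$ have uniformly bounded inverses. Moreover,
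\begin{equation}
{\rm Re}\,\langle Sf,f\rangle+\|P^0f\|^2\ge\|f\|^2/C. \label{coercive}
\end{equation}}

\noindent{\it Proof.} We use the following form of the dichotomy theorem \cite{LT}. Suppose that the resolvent of a closed, densely defined operator $\cH$ exists on ${\rm Re}\,\zeta=s$, tends to zero along this line, and has a strongly convergent principal-value integral there. Then $\frac12+\frac1{2\pi}{\rm p.v.}\!\int(\cH-s-iy)^{-1}dy$ is a bounded spectral projection for ${\rm Re}\,\zeta>s$. For our lines $|s|<2$, and this projection equals
\begin{equation}
\frac{1+\sigma_3}2+\frac1{2\pi}\int_{\mathbb R}\big[(\cH-s-iy)^{-1}-(\cH_{\rm f}-s-iy)^{-1}\big]dy,\qquad \cH_{\rm f}=\sigma_3(-\Delta+W+2). \label{proj}
\end{equation}
The integrand is $O(y^{-2})$, because $\cH-\cH_{\rm f}$ is bounded.

Consider first one harmonic well, with linearized operator $\cM_m$. If the well is empty, $\cM_m=\sigma_3L_0$. Its eigenvalues are $2-\mu,4-\mu,\dots$ on the first component and their negatives on the second. Hence $P^0=0$ and $S=\sigma_3$, and (\ref{coercive}) holds.

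If the well is occupied, we remove its phase and put $f_\pm=f_1\pm f_2$. The eigenvalue problem becomes
\[
L_+f_+=\omega f_-,\qquad L_-f_-=\omega f_+ .
\]
The vectors $f_-=u_\infty$ and $f_+=v_\infty$ span a nilpotent invariant plane. On its Krein complement, given by $(f_+,u_\infty)=(f_-,v_\infty)=0$, the energy $\langle\cM_mf,f\rangle$ is coercive. There $\cM_m$ is self-adjoint with compact inverse for the energy inner product. Its eigenvectors are therefore complete and can be chosen Krein orthogonal, with $\omega$ real and $\omega\langle f,f\rangle>0$.

We claim that $|\omega|\ge2$. Outside the angular momenta $\pm1$, the second eigenvalue of $L_0$ is $6-\mu>2$. So $L_+\ge L_-\ge2$ on $u_\infty^\perp$, and
\[
2\|f_+\|^2\le(L_+f_+,f_+)=\omega^2(L_-^{-1}f_+,f_+)\le\tfrac12\omega^2\|f_+\|^2 .
\]
For angular momentum $\pm1$, both $L_\pm$ are at least $4-\mu>0$, and their inverses preserve positivity of radial profiles. The dipole mode $k_-=ru_\infty$, $k_+=-u_\infty'$ satisfies $L_\pm k_\pm=2k_\mp$, so both profiles are positive. Pairing $|f_\pm|\le|\omega|L_\pm^{-1}|f_\mp|$ with $k_\mp$ gives
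\[
(|f_\pm|,k_\mp)\le\tfrac12|\omega|\,(|f_\mp|,k_\pm).
\]
Multiplying these two inequalities proves the claim.

It follows that $P^0$ has rank two in an occupied well, and that $q(f,g)=\langle Sf,g\rangle$ is a nonnegative Hermitian form. If $P^0f=0$, the Cauchy--Schwarz inequality gives $\|f\|^2=q(f,S\sigma_3f)\le Cq(f,f)^{1/2}\|f\|$. This yields (\ref{coercive}) for $\cM_m$, and hence for $\cM=\bigoplus_m\cM_m$.

To pass to the lattice, choose a smooth partition $\sum_m\chi_m^2=1$ by translates of one function. We take it supported in $|x_1|,|x_2|<3\ell/4$, with derivatives $O(\sqrt h)$. The map $\cJ f=\big((\chi_mf)(\cdot+\ell m)\big)_m$ preserves both the norm and the Krein form. The difference $\cM\cJ-\cJ\cH$ has three parts:
\begin{itemize}
\item commutators with $\Delta$, which are $O(\sqrt h)$ from $H^1$ to $L^2$;
\item differences of the condensate potentials, which are uniformly $o(1)$;
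\item the term $|x|^2-W$, bounded by $C\sqrt h\,|x|^2\sqrt W$ on the support of $\chi_0$.
\end{itemize}
The operator $(\cM-\zeta)^{-1}(1+|x|^2)$ is bounded, and $\|\nabla f\|+\|\sqrt Wf\|\le C(\|f\|+\|(\cH-\zeta)f\|)$. Hence
\begin{equation}
\big\|\cJ f-(\cM-\zeta)^{-1}\cJ(\cH-\zeta)f\big\|\le o(1)\big(\|f\|+\|(\cH-\zeta)f\|\big), \label{glue}
\end{equation}
uniformly in $\theta$ and on compact subsets of the resolvent set of $\cM$.

Estimate (\ref{glue}) bounds $\cH-\zeta$ from below, and continuation from large $|{\rm Im}\,\zeta|$ makes it invertible. It also shows that $\cJ$ intertwines the resolvents up to $o(1)$. The same argument applies to $\cH_{\rm f}$. Dominated convergence in (\ref{proj}) now gives
\[
\|\cJ P^\alpha-P^\alpha_{\cM}\cJ\|\to0,\qquad \alpha\in\{0,+,-\}.
\]
This transfers (\ref{coercive}) to $\cH$ and shows that ${\rm rank}\,P^0\le2M$. It also gives $(1-P^0)T=o(1)$, so the rank is exactly $2M$. The inverse on $\ker P^0$ is the contour integral of $(2\pi i\zeta)^{-1}(\cH-\zeta)^{-1}$ around the central spectrum. Small $B$ is handled by the resolvent identity. $\square$

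\medskip
The lemma already determines the small oscillations of the continuum state. Let $\Lambda$ be the graph Laplacian of $G$, with nonzero eigenvalues $\lambda_1,\dots,\lambda_{M-1}$.

\medskip\noindent{\bf Proposition.} {\it For small $h$, equation (\ref{nls}) has a real stationary state $\psi_*=\sum u_j+O(\eps^{2-2\rho})$, and $iDF(\psi_*)$ has real spectrum. The spectrum in $(-c,c)$ consists of a double zero and the $M-1$ pairs}
\begin{equation}
\pm\omega_j,\qquad \omega_j^2=2\gamma J\lambda_j\,(1+o(1)). \label{freq}
\end{equation}

\noindent{\it Proof.} The models $L_0$ and $L_+$ are invertible, so the argument for (\ref{glue}) bounds the inverse of $L+3U(0)^2$ uniformly. A contraction in $H^2$ gives $\psi_*$. By (\ref{coercive}), the form $\pm\langle\cdot,\cdot\rangle$ is an equivalent inner product on ${\rm Ran}\,P^\pm$. The linearization is self-adjoint for it, so these parts of the spectrum are real.

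In the variables $f_\pm$ the energy is given by $A_\pm=L+(2\pm1)\psi_*^2$, and $P^0$ acts diagonally. Project the $v_j$ and $u_j$ to obtain a basis of its range. In this basis the pairing matrix is $\frac12+o(1)$ and the matrix of $A_+$ is $\frac\gamma2+o(1)$. Since $\|A_-u_j\|\lesssim\eps^{2-2\rho}$, invertibility on $\ker P^0$ shows that projection changes $(A_-u_i,u_j)$ only by $\lesssim\eps^{4-4\rho}$.

For $i\ne j$ this entry is $-J_{ij}+o(J)$, by (\ref{overlap}). The row sums are $(A_-u_i,U(0)-\psi_*)=o(J)$, because $A_-\psi_*=0$. So the matrix of $A_-$ is $J\Lambda+o(J)$. The values $\omega^2$ are the eigenvalues of its product with a positive definite matrix $2\gamma+o(1)$. They are therefore real, one of them vanishes by gauge invariance, and the others satisfy (\ref{freq}). $\square$

\medskip
For a chain, $\lambda_j=4\sin^2(j\pi/2M)$. With $J$ in place of $KN_0$, formula (\ref{freq}) gives the leading terms of the table in \cite{AYK}.

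The nonlinear problem needs two corrections of exponential accuracy, one to $\Phi_0$ and one to the projections. We obtain both from the iteration used for slow manifolds \cite{MacKay,KW} and for superadiabatic projections \cite{JP}. Let $\|\cdot\|_s$ be the supremum norm on the complex $s$-neighbourhood of the domain in $(\theta,I)$. For small fixed $s$, Lemma 1 applies throughout this neighbourhood. Derivatives $D$ and velocities will be measured in the unscaled variables $(\theta,\nu)$. Cauchy's estimate then reads
\begin{equation}
\|Df\cdot Y\|_{s-\sigma}\le C\sigma^{-1}\sup(|Y_\theta|+|Y_\nu|/\eps)\,\|f\|_s . \label{cauchy}
\end{equation}

\noindent{\bf Lemma 2.} {\it Let $\mathcal T$ act on analytic functions of norm at most $r\le1$ and commute with restriction of the domain. Suppose that $\|\mathcal T0\|_s\le r/2$ and
\[
\|\mathcal Tf-\mathcal Tg\|_{s'-\sigma}\le\eps^{1-3\rho}\sigma^{-1}\|f-g\|_{s'}\qquad(s/2\le s'-\sigma<s'\le s).
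\]
Then two consecutive iterates of $0$ have norm at most $r$ and differ by at most $\exp(-\eps^{-1+3\rho}/C)$, on the neighbourhood of width $s/2$.}

\medskip\noindent{\it Proof.} Take $\sigma=2\eps^{1-3\rho}$. By induction, $\|\mathcal T^{k+1}0-\mathcal T^k0\|_{s-k\sigma}\le2^{-k-1}r$. Stop at $k=\lfloor s/2\sigma\rfloor$. $\square$

\medskip
Such errors remain below $\delta:=\exp(-\eps^{-1+4\rho})$ after multiplication by any factor $e^{C/h}$. Both iterations below preserve gauge equivariance, and preserve physical pairs at real $p$. For the projections this holds because the conjugation $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$ fixes $P^0$ and exchanges $P^\pm$.

For the first correction, let $Y_0=(\gamma\nu,0)$. We seek $\Phi=\Phi_0+g$ and $Y=Y_0+y$, with $g\in\ker P^0(\theta)$, such that the defect
\[
\mathcal R=F(\Phi)-D\Phi\cdot Y=\big[DF(U)g-Ty\big]+\mathcal G(g,y)
\]
is small. This identity defines $\mathcal G$. By Lemma 1 the bracket is an invertible map of $(g,y)$. Its inverse is analytic in $\theta$ and has norm $\lesssim1$ from $L^2$ to $H^2\times\mathbb C^{2M}$. We iterate
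\[
DF(U)g'-Ty'=-\mathcal G(g,y)
\]
on the ball of radius $r=\eps^{2-2\rho}$.

The equations for $u$ and $v$, with (\ref{overlap}), give $\|\mathcal G(0,0)\|\lesssim\eps^{2-\rho}$. The part of $\mathcal G$ that depends on $(g,y)$ is
\[
\big[F(\Phi_0+g)-F(\Phi_0)-DF(U)g\big]-(D\Phi_0-T)y-Dg\cdot(Y_0+y).
\]
The operator $L$ cancels here, and $H^2$ is an algebra. So the first two terms have Lipschitz constant $\lesssim\eps$ in $H^2$. By (\ref{cauchy}), the last has Lipschitz constant at most $C\eps^{1-2\rho}/\sigma$. Lemma 2 therefore applies. The defect of an iterate is the difference of $\mathcal G$ at that iterate and at the preceding one. After shrinking $s$, we obtain
\begin{equation}
\|\mathcal R\|_{H^2}\le\delta,\qquad \|g\|_{H^2}+|y|\le\eps^{2-2\rho},\qquad D\Phi=T+O(\eps^{1-2\rho}). \label{manifold}
\end{equation}

Define $\cE=(\gamma/\eps^2)(E\circ\Phi-{\rm const})$. By (\ref{energy}), $\cE=\cE_0+o(1)$. Using $2(u,v)=1$, (\ref{overlap}) and Cauchy's estimate for $g$, we also find
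\[
(\gamma/\eps)\,\Phi^*\Omega=\sum d\theta_j\wedge dI_j+O(\eps^{1-2\rho}).
\]
Both estimates hold on a fixed complex neighbourhood, which proves part (i) of the Theorem. Pairing $\mathcal R$ with $D\Phi$ in the form $\Omega$ shows that $Y$ differs by $O(\delta)$ from the restricted Hamiltonian vector field.

For the second correction, put $A=DF(\Phi)$ and $\cD=Y\cdot D$. For a small bounded operator $Z(p)$, let $P^\alpha[Z]$ be the projections of $i(A-Z)$, and set
\[
\mathcal TZ=\sum_{\alpha\in\{0,+,-\}}(\cD P^\alpha[Z])\,P^\alpha[Z].
\]
Differentiating $P^\alpha P^\beta=\delta_{\alpha\beta}P^\alpha$ gives $[\mathcal TZ,P^\alpha]=\cD P^\alpha$. Also $[A,P^\alpha]=[Z,P^\alpha]$, so
\[
\cD P^\alpha-[A,P^\alpha]=[\mathcal TZ-Z,P^\alpha].
\]
By Lemma 1 and (\ref{cauchy}), on a smaller neighbourhood $\mathcal T0=O(\eps^{1-2\rho})$, and $\mathcal T$ has Lipschitz constant at most $C\eps^{1-2\rho}/\sigma$. We apply Lemma 2 with $r=\eps^{1-3\rho}$. From now on $P^\alpha$ and $S$ denote the resulting projections. They have the properties in Lemma 1, and in addition
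\begin{equation}
\|\cD P^\alpha-[A,P^\alpha]\|\le\delta,\qquad \|DP^\alpha\|\le C/\eps . \label{adiabatic}
\end{equation}

We can now follow a solution of (\ref{nls}), which exists as long as its $H^2$ norm is bounded. Write
\[
\psi=\Phi(p)+z,\qquad P^0(p)z=0 .
\]
The map $P^0D\Phi$ has a bounded inverse and $\|DP^0\|\le C/\eps$. So the implicit function theorem provides this decomposition while $\|z\|=o(\eps)$. Initially $p$ is within $C\eps a$ of $p_0$ in the variables $(\theta,\nu)$, and $\|z\|_{H^2}\lesssim\eps a$. Note that $\delta\le\eps^2a^2$.

Consider a maximal interval, contained in $0\le t\le a^{-1/3}/\eps$, on which $p$ stays in the domain and $\|z\|_{H^2}\le m:=\eps a^{1/2}$. Negative times are treated in the same way. With $e=\dot p-Y$,
\[
\dot z=Az+f,\qquad f=\mathcal R+N-D\Phi\cdot e,
\]
where $\|N\|\lesssim\|z\|_{H^2}\|z\|$ and $\|N\|_{H^2}\lesssim\|z\|_{H^2}^2$.

Differentiate $P^0z=0$. By (\ref{adiabatic}), the linear terms $(\cD P^0)z+P^0Az$ have norm at most $\delta\|z\|$. What remains is
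\[
P^0D\Phi\cdot e-(DP^0\cdot e)z=P^0(\mathcal R+N)+O(\delta\|z\|).
\]
Hence
\begin{equation}
|e|+\|f\|\lesssim\delta+\|z\|_{H^2}\|z\|,\qquad \|f\|_{H^2}\lesssim\delta+m\|z\|_{H^2}. \label{forcing}
\end{equation}

The form $Q(\xi)={\rm Re}\,\langle S\xi,\xi\rangle$ takes the place of the indefinite energy. Since $A$ is skew for the Krein form, (\ref{adiabatic}) shows that any solution of $\dot\xi=A\xi+\tilde f$ satisfies
\begin{equation}
\Big|\frac{dQ(\xi)}{dt}\Big|\le C(\delta+|e|/\eps)\|\xi\|^2+C\|\tilde f\|\|\xi\|\lesssim m\|\xi\|^2+\|\tilde f\|\|\xi\|. \label{Q}
\end{equation}
The integrated inequality extends to mild $L^2$ solutions by approximating the data and forcing in $H^2$. On our interval $mt\le a^{1/6}\le\eps^{1/12}$, which is smaller than any inverse factor $e^{-o(1/h)}$.

Let $Z_0=\sup\|z\|$ and $Z_2=\sup\|z\|_{H^2}$ up to time $t$. Taking $\xi=z$ in (\ref{Q}), and using (\ref{coercive}) and (\ref{forcing}), gives
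\[
Z_0^2\lesssim(\eps a)^2+t\,(mZ_0^2+\delta Z_0),\qquad\text{so}\quad Z_0\lesssim\eps a .
\]
Next take $\xi=Az$, for which $\tilde f=\dot Az+Af$. Here $\|\dot A\|\lesssim|\dot p|\lesssim\eps$ and $\|z\|_{H^2}\lesssim\|\xi\|+\|z\|$. Also $\|P^0\xi\|\le C\|z\|$, by (\ref{adiabatic}). Therefore
\[
Z_2^2\lesssim(\eps a)^2+t\,\big(mZ_2^2+(\eps Z_0+\delta)Z_2\big),\qquad\text{so}\quad Z_2\lesssim\eps a^{2/3}.
\]
This improves the assumed bound $m$.

Since $\|F(\Phi)\|\le C\eps$, we have $|E(\psi)-E(\Phi)|\lesssim\eps Z_0+Z_2^2\lesssim\eps^2a$. Conservation of $E$ gives the last bound in (\ref{main}). As $G$ has at most $2M$ edges, it also gives $|I|^2\le R^2+8M+1$, so $p$ stays inside the domain. The interval therefore reaches $t=a^{-1/3}/\eps$. Finally, (\ref{forcing}) gives $|e|\lesssim\eps^2a^{5/3}$. In the variables $(\theta,I,\tau)$ this is the middle bound in (\ref{main}). The Theorem is proved. $\square$

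\medskip
It remains to ask when an individual mode keeps its shape and its timing. Let $\Gamma$ be a periodic orbit of (\ref{pend}) modulo the common phase, with $\sum I_j=0$. Call it strongly stable if its $2M-4$ nontrivial Floquet multipliers lie on the unit circle and have definite Krein signature. By Krein's theorem, all nearby symplectic matrices then have uniformly bounded powers \cite{YS}.

\medskip\noindent{\bf Corollary.} {\it Let $\Gamma$ be strongly stable. For small $h$ it continues to an orbit $p_\Gamma$ of $X$ that is periodic modulo the common phase. Taking $p_0=p_\Gamma(0)$ in the Theorem gives
\[
|p(\tau)-p_\Gamma(\tau)|\le a^{1/2}\qquad\text{for }|\tau|\le a^{-1/8}.
\]
If $G$, $\Gamma$ and $\psi(0)$ are invariant under a group of lattice symmetries, only the multipliers in the symmetric subspace need be considered.}

\medskip\noindent{\it Proof.} The field $X$ conserves $\cE$ and, by gauge invariance, the mass of $\Phi$. After normalization this mass is $\sum I_j+o(1)$. No nontrivial multiplier equals $1$, so the fixed point of the reduced Poincar\'e map persists.

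The monodromy matrix is block triangular. Its diagonal blocks are the identity on the flow and phase directions, the linearized Poincar\'e map, and the identity on the two conserved quantities. The variational flow therefore grows at most like $C(1+|\tau|)^2$. While $|p-p_\Gamma|\le a^{1/2}$, the forcing and the quadratic terms are both $O(a)$. Duhamel's formula then gives
\[
|p-p_\Gamma|\le C(1+|\tau|)^3a\le Ca^{5/8},
\]
which closes the estimate. The construction of $\Phi$ and $P^0$ commutes with lattice symmetries of $G$, so symmetric data give a symmetric path $p$. $\square$

\medskip
We say that an orbit rings if the conclusion of the Corollary holds. In the examples, the amplitude is fixed first and $V_0$ is then taken large.

Consider a chain with $M$ prime or a power of two, which includes all the chains in \cite{AYK}. The numbers $\sqrt{\lambda_j}$ are then rationally independent, a classical fact for harmonic chains. Indeed, a rational relation is a nonzero polynomial equation of degree at most $M-1$ for $2\cos(\pi/2M)$. If $M$ is a power of two, this number has degree $M$. If $M$ is an odd prime, it has degree $M-1$. The relation would then be a multiple of the cyclotomic one, but the latter, written in cosines, has a nonzero constant term.

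Lyapunov's centre theorem thus continues mode $j$ to a family of periodic orbits. Their nontrivial multipliers are close to the distinct nonreal numbers $\exp(\pm2\pi i\sqrt{\lambda_k/\lambda_j})$, $k\ne j$, so the orbits are strongly stable. Hence all $M-1$ modes ring, at every amplitude below a threshold independent of $V_0$.

Much larger amplitudes are accessible when every edge carries the same phase difference $\pm\varphi$, with $\varphi''=-\lambda\sin\varphi$. Let $\varphi_0<\pi$ be the amplitude and $k=\sin(\varphi_0/2)$. The variational equation is $\xi''+\cos\varphi\,\Lambda\xi=0$. In the time $\sqrt\lambda\,\tau$, each transverse mode $j$ obeys the Lam\'e equation
\begin{equation}
\xi''+\beta\,(1-2k^2{\rm sn}^2)\,\xi=0,\qquad \beta=\lambda_j/\lambda . \label{lame}
\end{equation}
Its coefficient has half the period of the orbit. If the discriminant of (\ref{lame}) lies in $(-2,2)$ and is nonzero, the orbit's multipliers are nonreal and on the unit circle. The discriminant is analytic in $k^2$ and equals $2\cos(\pi\sqrt\beta)$ at $k=0$. For the values of $\beta$ in Table \ref{tab}, it therefore has only finitely many zeros on compact amplitude intervals.

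\begin{table}[h]
\begin{tabular}{|l|c|c|c|l|}
\hline
Mode & Phases & $\lambda$ & $\beta$ & Ringing amplitudes\\
\hline
Two-site & $(0,\varphi)$ & 2 & none & $\varphi_0<\pi$\\
Three-site, first & $(-\varphi,0,\varphi)$ & 1 & 3 & $\varphi_0<\pi/2$\\
Three-site, second & $(0,\varphi,0)$ & 3 & 1/3 & $\varphi_0\le\varphi_*$\\
Square, diagonal & $(\varphi,0,\varphi,0)$ & 4 & 1/2 & $\varphi_0\le\varphi_*$\\
\hline
\end{tabular}
\caption{Modes that ring without any symmetry assumption on the perturbation. Finitely many amplitudes are excluded in the last three rows. The amplitude $\varphi_*\approx131^\circ$ is defined by $2\mathbf E(k)=\mathbf K(k)$, in terms of the complete elliptic integrals.}
\label{tab}
\end{table}

For the first three-site mode, (\ref{lame}) reads $-\xi''+6k^2{\rm sn}^2\xi=3\xi$. The first gap of this operator is $(1+k^2,1+4k^2)$, and its second band is $[1+4k^2,4+k^2]$ \cite{MW}. The value $3$ lies inside the band for $k^2<\frac12$ and inside the gap for $k^2>\frac12$. The threshold is therefore exactly $\varphi_0=\pi/2$.

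Above the threshold, pendulum orbits starting arbitrarily near the mode leave a fixed neighbourhood of it in finite slow time. By (\ref{main}) and Gronwall's inequality, solutions of (\ref{nls}) follow each such orbit when $V_0$ is large. Below the threshold the mode rings, apart from the finitely many exceptions. This suggests that the small-amplitude instability seen in \cite{AYK} at $V_0=6$ is an effect of finite depth.

For $0<\beta<1$, consider the Hill operator $-\partial^2-\beta\cos\varphi$ of (\ref{lame}). Its lowest antiperiodic eigenvalue is concave in $\beta$ and positive at $\beta=0$. It vanishes at $\beta=1$, where the eigenfunction is ${\rm cn}$. It is therefore positive for $0<\beta<1$. The lowest periodic eigenvalue is negative whenever the mean of $\cos\varphi$, which is $2\mathbf E/\mathbf K-1$, is nonnegative. So zero lies inside the first band for $\varphi_0\le\varphi_*$.

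This proves the third row of the table. It also proves the row for the two-dimensional square, whose two transverse modes obey the same equation and so have the same Krein signature. For symmetric data these two modes, and the four-site mode $(0,\varphi,\varphi,0)$, reduce to a single pendulum. They then ring at every $\varphi_0<\pi$.

In conclusion, the coupled-oscillator description proposed in \cite{AYK} holds for the full wave equation in a deep lattice, for every finite connected cluster and for times doubly exponential in $\sqrt{V_0}$. The indefinite energy is overcome by a positive quadratic form that the slow motion conserves to exponential accuracy. The results are asymptotic and make no claim at a specified depth such as $V_0=6$. The longest times require correspondingly accurate initial data. Two questions remain open: a matching upper bound on the lifetime, and the case $\mu=3$, where the first two bands resonate.

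\end{document}
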